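# A short proof of the Felsner–Knauer characterization of upper locally distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Knauer characterized upper locally distributive lattices by a local coloring condition on their cover graphs. We give a short, self-contained proof of the full theorem. The key observation is that crossing an arc makes exactly one vertex of out-degree one unreachable. This follows by a direct induction, before the digraph is known to be a cover graph or a lattice. The proof needs no exchange lemma for paths, no color multisets, no embedding into $\mathbb N^k$, and no other characterization of these lattices.

## 1. The theorem

All digraphs and posets are finite. Arcs are ordered pairs of vertices, written $x\to y$. In an acyclic digraph, $x\le y$ means that there is a directed path, possibly of length zero, from $x$ to $y$. The *cover graph* of a poset has an arc $x\to y$ whenever $y$ covers $x$.

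An arc coloring $c$ is a **U-coloring** if, whenever $x\to u$ and $x\to w$ with $u\ne w$:

- **(U1)** $c(x,u)\ne c(x,w)$;
- **(U2)** there is a vertex $z$ with $u\to z$ and $w\to z$ such that $c(w,z)=c(x,u)$ and $c(u,z)=c(x,w)$.

An element of a lattice is *meet-irreducible* if it has exactly one upper cover. A lattice is **upper locally distributive** (ULD) if every element $x$ has a set $K(x)$ of meet-irreducibles such that

- $x=\bigwedge K(x)$, and
- $K(x)\subseteq B$ for every set $B$ of meet-irreducibles with $x=\bigwedge B$.

The empty meet is the maximum. These lattices go back to Dilworth [4] and are also called join-distributive.

**Theorem** (Felsner and Knauer [5, Theorem 1]).

**(a)** *An acyclic digraph with a U-coloring is the cover graph of its order $\le$.*

**(b)** *A poset is a ULD lattice if and only if it has a minimum and its cover graph has a U-coloring.*

## 2. Earlier proofs and what is new

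The main work is to pass from a coloring to a ULD lattice. Felsner and Knauer do this with four lemmas and four propositions. They first show how to transport an arc along a directed path. Using this tool five times, they prove in turn that:

1. each component has a unique sink;
2. the multiset of colors on a path depends only on its ends;
3. counting colors embeds the order into $\mathbb N^k$;
4. the image is closed under componentwise maximum;
5. the largest elements above $x$ that leave a given coordinate unchanged yield the minimal meet representation of $x$.

Related arguments are older. Keller [6] derived global confluence from local determinism, commutativity and persistence. Björner, Lovász and Shor [2] obtained lattices of count vectors from an exchange property of words; see also [1]. Step 5 can be replaced by quoting the theorem that a lattice which is a cover-preserving join-subsemilattice of a finite distributive lattice is ULD (see [3, Proposition 2.1]). That moves part of the work into the citation. Every route to the theorem that I know of compares paths and counts colors first, and turns to meet-irreducibles last.

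**What is new** is a proof that starts with the meet-irreducibles, viewed simply as vertices of out-degree one. Lemma 1 below identifies the one that is lost along each arc. Part (a) follows at once. After one more short induction, a single equivalence gives both the lattice property and the unique representations. Each induction step uses only the squares (U2) at one vertex.

| Task | Felsner–Knauer [5] | This paper |
|---|---|---|
| Cover graph | Lemma 1, Propositions 1 and 2 | Lemma 1 |
| Lattice | Lemmas 2 and 3, Proposition 3 | Lemma 2 and equivalence (2) |
| Unique representations | Lemma 4, Proposition 4 | the same equivalence (2) |
| Converse | Lemma 5, Claims 1 and 2 | same coloring, shorter check |

Three ingredients are borrowed.

- For a poset already known to be a lattice, it is classical that being ULD is equivalent to losing exactly one meet-irreducible along each cover. See [7], and Avann's criterion as recalled in [3, Proposition 2.1]. This motivates Lemma 1 but is not used.
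- The induction in Lemma 2 follows the pattern of the usual proof of Newman's diamond lemma [8].
- The coloring used for the converse is that of [5].

The whole proof is in Section 3 and relies on no cited result. Section 4 is not needed for the theorem. It recovers the structural by-products of the original proof.

## 3. The proof

In an acyclic digraph, let $M$ be the set of vertices of out-degree one, and put

$$M(x)=\{m\in M: m\ge x\}.$$

If $x\le y$, then $M(x)\supseteq M(y)$. A vertex $x$ is a lower bound of a set $B\subseteq M$ exactly when $B\subseteq M(x)$. In the cover graph of a lattice, $M$ is the set of meet-irreducibles.

### 3.1. From a coloring to a ULD lattice

Fix an acyclic digraph with a U-coloring $c$. Give each $m\in M$ the color of its only outgoing arc.

**Lemma 1.** *For every vertex $x$:*

*(i) if $x\to y$, then $M(x)\setminus M(y)$ consists of a single vertex, of color $c(x,y)$;*

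*(ii) if $x,u,w,z$ are as in (U2), then $M(z)=M(u)\cap M(w)$.*

*Proof.* By downward induction, assume the lemma for all vertices greater than $x$. If $x$ is a sink, there is nothing to prove. If $x\to y$ is the only arc leaving $x$, then $M(x)\setminus M(y)=\{x\}$, and we are done. So let $x$ have out-degree at least two.

Take any two distinct out-neighbors $u,w$ of $x$, and $z$ as in (U2). By induction, $M(w)$ is $M(z)$ plus one vertex of color $c(x,u)$, and $M(u)$ is $M(z)$ plus one vertex of color $c(x,w)$. The two added vertices differ, by (U1). This proves (ii), and also that

$$M(w)\setminus M(u)\ \text{ consists of a single vertex, of color } c(x,u). \tag{1}$$

Now let $x\to y$. Since $x\notin M$, the set $M(x)\setminus M(y)$ is the union of the sets $M(w)\setminus M(y)$ over the out-neighbors $w\ne y$ of $x$. By (1), each of these consists of one vertex of color $c(x,y)$. It remains to see that they coincide.

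Let $M(w)\setminus M(y)=\{m\}$, and let $u\notin\{w,y\}$ be another out-neighbor of $x$. The color of $m$ is $c(x,y)\ne c(x,u)$, so $m\notin M(w)\setminus M(u)$ by (1). Hence $m\in M(u)$, and the singleton $M(u)\setminus M(y)$ is also $\{m\}$. ∎

**Proof of (a).** By Lemma 1(i), $|M(\cdot)|$ drops by exactly one along each arc. So if $x\to y$, there is no longer directed path from $x$ to $y$. Thus every arc is a cover. Every cover is an arc by the definition of $\le$. ∎

**Lemma 2.** *Let $x$ be a maximal lower bound of $B\subseteq M$. If $v\le x$ and $v\to u$, where $u$ is a lower bound of $B$, then $u\le x$.*

*Proof.* Use downward induction on $v$. The maximality of $x$ gives $v\ne x$, so $v\to w\le x$ for some $w$. If $w=u$, we are done. Otherwise apply (U2) to $v\to u$ and $v\to w$ to get $z$. By Lemma 1(ii), $B\subseteq M(u)\cap M(w)=M(z)$. The induction hypothesis therefore applies to $w\to z$, and gives $u<z\le x$. ∎

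**Proof of (b), "if".** Apply the lemmas to the cover graph, and let $0$ be the minimum. Every $B\subseteq M$ has the lower bound $0$, and hence has a maximal lower bound. Let $x$ be any maximal lower bound and $b$ any lower bound of $B$. All vertices on a directed path from $0$ to $b$ are lower bounds of $B$, so Lemma 2, applied arc by arc, gives $b\le x$. Thus $\bigwedge B$ exists and is the only maximal lower bound of $B$.

A vertex $x$ is a maximal lower bound of $B$ exactly when $B\subseteq M(x)$ and $B$ meets $M(x)\setminus M(y)$ for every arc $x\to y$. These differences are singletons by Lemma 1(i). Writing $K(x)$ for their union, we get, for all $B\subseteq M$,

$$x=\bigwedge B\quad\Longleftrightarrow\quad K(x)\subseteq B\subseteq M(x). \tag{2}$$

In particular $x=\bigwedge M(x)$. So any set $X$ of vertices has the same lower bounds as $\bigcup_{x\in X}M(x)\subseteq M$, and therefore has a meet. A poset in which every subset has a meet is a lattice, since the join of a set is the meet of its upper bounds. By (2), this lattice is ULD. ∎

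### 3.2. From a ULD lattice to a coloring

**Proof of (b), "only if".** A finite lattice has a minimum. Let $K(x)$ be as in the definition of ULD. Since $K(x)\subseteq M(x)$, we have $x=\bigwedge M(x)$. So distinct elements have distinct sets $M(\cdot)$.

Let $y$ cover $x$, and take any $m$ in the nonempty set $M(x)\setminus M(y)$. Then $x\le y\wedge m<y$, so

$$x=y\wedge m=\bigwedge\bigl(M(y)\cup\{m\}\bigr).$$

Hence $K(x)\subseteq M(y)\cup\{m\}$. Also $K(x)\not\subseteq M(y)$, because $y\not\le x$. Therefore $\{m\}=K(x)\setminus M(y)$, which determines $m$. So $M(x)\setminus M(y)$ has exactly one element, and we take it as the color $c(x,y)$.

Let $u\ne w$ cover $x$. Then $M(u)\ne M(w)$, which gives (U1). For $z=u\vee w$ we have $M(z)=M(u)\cap M(w)$, and so

$$M(u)\setminus M(z)=\{c(x,w)\},\qquad M(w)\setminus M(z)=\{c(x,u)\}.$$

The sets $M(\cdot)$ strictly decrease along chains, so $z$ covers both $u$ and $w$. The colors of these two covers are as required by (U2). ∎

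This completes the proof of the theorem.

## 4. By-products

The original proof also yields the following facts [5, Propositions 1 and 2, Lemmas 2 and 3, Theorem 5]. There the first three are steps toward the theorem. Here they are consequences.

**Corollary.** *Let $D$ be an acyclic digraph with a U-coloring by the colors $1,\dots,k$.*

*(A) All directed paths from $x$ to $y$ use the same multiset of colors.*

*(B) If the underlying graph of $D$ is connected, then $\le$ has a maximum.*

*(C) Suppose there is a minimum $0$, and let $\gamma(x)\in\mathbb N^k$ count the colors on a path from $0$ to $x$. Then $\gamma$ is an order embedding that preserves covers and joins.*

*(D) If the underlying graph of $D$ is connected and the reverse of $D$ also has a U-coloring, then $\le$ is a distributive lattice, and $\gamma$ also preserves meets.*

*Proof.* (A) By Lemma 1(i), the multiset is that of the colors of the vertices in $M(x)\setminus M(y)$.

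(B) Let $x$ be a sink. By Lemma 2 with $B=\varnothing$, no arc leaves $\{v:v\le x\}$. No arc enters this set either, so it contains every vertex.

(C) Let $m,n\in M$ be incomparable, and put $x=m\wedge n$. No proper subset of $\{m,n\}$ has meet $x$, so $K(x)=\{m,n\}$ by (2). Thus $m$ and $n$ are lost along different arcs leaving $x$, and they have different colors by Lemma 1(i) and (U1).

So the vertices of color $i$ form a chain $C_i$, and $C_i\setminus M(x)$ is its initial segment with $\gamma_i(x)$ elements. Consequently

$$\gamma(x)\le\gamma(y)\iff M(x)\supseteq M(y)\iff x\le y.$$

The identity $M(x\vee y)=M(x)\cap M(y)$ gives $\gamma(x\vee y)=\max(\gamma(x),\gamma(y))$. Each arc adds a unit vector to $\gamma$, so covers are preserved.

(D) By (B), applied to $D$ and to its reverse, there are a maximum $1$ and a minimum $0$. So the order is a lattice. Every path from $0$ to $x$ has length $r(x)=|M|-|M(x)|$. From $M(x\vee y)=M(x)\cap M(y)$ and $M(x\wedge y)\supseteq M(x)\cup M(y)$ we get

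$$r(x\wedge y)+r(x\vee y)\le r(x)+r(y).$$

The same argument for the reverse digraph, whose length function is $r(1)-r(x)$, gives the opposite inequality. Equality forces $M(x\wedge y)=M(x)\cup M(y)$, so $\gamma(x\wedge y)=\min(\gamma(x),\gamma(y))$. Thus $\gamma$ identifies the lattice with a sublattice of the distributive lattice $\mathbb N^k$. ∎
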